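\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\supp}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}

\title{Ryser's Theorem with a Prescribed Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the top left $r\times r$ subarray of an $n\times n$ array is filled, and that so are the other $n-r$ cells of the main diagonal. For $n-r\notin\{3,4\}$ we determine exactly when the array can be completed to a latin square. Apart from the familiar lower bound on the number of occurrences of each symbol, there is a single obstruction, and it is easy to detect. Both exceptions are needed. In particular, we obtain the idempotent analogue of Ryser's Theorem, which was known only for $n\geq 2r$, by work of Andersen, Hilton and Rodger (1982) and of Rodger (1983). The case where no symbol is prescribed exactly once was settled by Andersen et al.\ (2022).
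\end{abstract}

\maketitle

\section{Introduction}
Let $n>r\geq 0$ and $m:=n-r$. An $r\times r$ \emph{latin rectangle} $L$ on $[n]:=\{1,\dots,n\}$ is an $r\times r$ array with entries in $[n]$ that has no repeated symbol in any row or column. It is \emph{idempotent} if $L_{ii}=i$ for all $i$. A \emph{completion} of $L$ is a latin square of order $n$ with $L$ as its top left subarray, and the bottom right $m\times m$ subarray of a completion is its \emph{corner}. Let $\bd=(d_1,\dots,d_n)$ be non-negative integers with sum $m$. A completion has \emph{diagonal tail} $\bd$ if each symbol $\ell$ occurs $d_\ell$ times on the diagonal of the corner. The order of these entries is immaterial, for we may permute the last $m$ rows and columns simultaneously. We write $e_\ell$ for the number of occurrences of $\ell$ in $L$.

Ryser \cite{Ry} proved that $L$ has a completion if and only if $e_\ell\geq 2r-n$ for all $\ell$. We ask when it has a completion with a given diagonal tail. The case $r=0$ is due to Chang \cite{Ch}, and the symmetric version was solved by Andersen \cite{An} and Hoffman \cite{Ho}. Andersen, H\"aggkvist, Hilton and Poucher \cite{AHHP} showed that a numerical condition suffices if one diagonal cell is left unprescribed. For the full diagonal, the range $n\geq 2r$ was treated by Andersen, Hilton and Rodger \cite{AHR} and by Rodger \cite{Ro1,Ro2}. For $n<2r$ the answer can depend on how the symbols of $L$ are arranged, and not only on the numbers $e_\ell$ \cite{AHR2}. Following \cite{AR}, a conjecture that had stood for thirty years was confirmed in 2022.

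\begin{theorem}\cite{ABHR}\label{abhr}
If $d_\ell\neq 1$ for all $\ell$, then $L$ has a completion with diagonal tail $\bd$ if and only if $e_\ell\geq 2r-n+d_\ell$ for all $\ell$.
\end{theorem}

This does not apply to idempotent squares, where every non-zero $d_\ell$ equals $1$. After extending Ryser's Theorem to squares with prescribed symbol frequencies \cite{Ba}, Bahmanian posed with Hilton \cite{BH} the idempotent problem in that setting, and they pointed out that it is open even for latin squares.

There are two necessary conditions. In any completion, $\ell$ occurs $r-e_\ell$ times to the right of $L$, so it occurs
\[
\nu_\ell:=e_\ell+n-2r
\]
times in the corner. Hence we need $\nu_\ell\geq d_\ell$, that is,
\begin{equation}\label{count}
e_\ell\geq 2r-n+d_\ell\qquad\forall \ell\in[n].
\end{equation}
For the second condition, assume \eqref{count}, and let $\Sigma=\{\ell\ |\ \nu_\ell>0\}$. Let $\Gamma_1$ be the bigraph that joins each row of $L$ to the $m$ symbols missing from it, and define $\Gamma_2$ in the same way from the columns. For a set $K$ of symbols, put $\nu(K)=\sum_{\ell\in K}\nu_\ell$ and $d(K)=\sum_{\ell\in K}d_\ell$.

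\begin{definition}
A set $K\subseteq\Sigma$ is \emph{separated} if neither $\Gamma_1$ nor $\Gamma_2$ has a path from $K$ to $\Sigma\setminus K$. It is \emph{blocking} if, in addition, $\nu(K)=m$ and $d(K)=m-1$.
\end{definition}

Let $K$ be blocking, and let $I$ and $\tilde K$ be the rows and symbols in the components of $\Gamma_1$ that meet $K$. Counting edges gives $m|I|=m|\tilde K|-\nu(K)$, so $|\tilde K|=|I|+1$. In a completion, each of the last $m$ columns has $|I|$ symbols of $\tilde K$ above the corner, and therefore exactly one symbol of $K$ in the corner. The same holds for the last $m$ rows. So $K$ fills one cell in each row and column of the corner, and such a set of cells cannot have exactly $m-1$ members on the diagonal. Examples of this kind go back to \cite{AHR2}. Our main result is that there are no others.

\begin{theorem}\label{main}
Let $n-r\notin\{3,4\}$. An $r\times r$ latin rectangle on $[n]$ has a completion with diagonal tail $\bd$ if and only if \eqref{count} holds and there is no blocking set.
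\end{theorem}

The conditions can be checked in time $O(n^2)$ by listing the components of $\Gamma_1$ and $\Gamma_2$. The statement is false for $n-r=3$ and for $n-r=4$ (see Remark \ref{sharp}). We do not give a criterion for these two values, although Theorem \ref{three} describes the possible failures when $n-r=3$, and we do not treat $r\times s$ rectangles with $r\neq s$. For the idempotent case, see Corollary \ref{idem}.

As in \cite{AHHP,AHR,Ro2}, we add one row and one column at a time. The difficulty is that the last two rows and columns leave no freedom. We classify the ways in which a corner of order three can fail, and then show that the sporadic failures cannot persist in a corner of order five.

\section{Tools}\label{tools}
We write $A+x$ for $A\cup\{x\}$ and $A-x$ for $A\setminus\{x\}$. Our matroid terminology follows \cite{Ox}, where the next two results can be found. The first is a case of the matroid union theorem, and the second is Rado's Theorem.

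\begin{theorem}\label{mat}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Two matroids on a set $E$ have disjoint bases if and only if $|B|\geq\sum_{i=1}^2\big(\rk_i(E)-\rk_i(E\setminus B)\big)$ for all $B\subseteq E$.
\item A family of sets in a matroid has an independent transversal if and only if, for every $j$, the union of any $j$ of the sets has rank at least $j$.
\end{enumerate}
\end{theorem}

If $R$ and $R-x+y$ are distinct bases, we call $(y,x)$ an \emph{exchange}. Every non-loop $y\notin R$ occurs in an exchange. If $\{y,y'\}$ is an independent pair outside $R$, then there are exchanges $(y,x)$ and $(y',x')$ with $x\neq x'$.

An \emph{$m$-graph} $G$ is a bipartite multigraph, whose vertices are called \emph{points} and \emph{lines}, together with a set of \emph{tokens}. A token is a half-edge attached to a point, and we require every vertex to be incident with exactly $m$ edges and tokens in total. A \emph{factor} is a set of edges and tokens that meets every vertex once. Its tokens form a \emph{base}. A \emph{coloring} is a partition of the edges and tokens into $m$ factors, and a set of tokens is \emph{rainbow} if its members have distinct colors. The set of tokens in a component, when non-empty, is a \emph{block}, and a union of blocks is \emph{closed}. Colors may be permuted independently in each component.

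Any two color classes form cycles and paths, and each path ends in two tokens of different colors. These tokens are \emph{partners}. Interchanging the two colors along the path recolors no other token.

Deleting a factor $N$ gives an $(m-1)$-graph $G-N$. If $A$ is a set of $m$ tokens, then $G+A$ is the $m$-graph obtained by turning these tokens into edges to a new line. Its colorings are the colorings of $G$ in which $A$ is rainbow.

A set $W$ of vertices is \emph{tight} if it contains all neighbors of each of its lines. Let $\kappa(W)$ be its number of points minus its number of lines, and let $\partial W$ consist of the tokens at $W$ and the edges leaving $W$. For tight $W$ we have $|\partial W|=m\kappa(W)$, and every factor contains exactly $\kappa(W)$ members of $\partial W$. In particular, the size of a block is a multiple of $m$. Unions and intersections of tight sets are tight, and $\kappa(W\cup W')+\kappa(W\cap W')=\kappa(W)+\kappa(W')$.

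\begin{lemma}\label{basic}
Let $G$ be an $m$-graph.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Disjoint sets of at most $m$ tokens each are all rainbow in some coloring. Every factor is a class of some coloring.
\item The bases of $G$ are the bases of a matroid $M(G)$ on the tokens, in which $\rk(A)=\min\{\kappa(W)\ |\ W\text{ is tight},\ A\subseteq\partial W\}$.
\item We have $\rk(A)\geq |A|/m$, with equality if and only if $A$ is closed.
\item Call two tokens \emph{twins} if they are parallel in $M(G)$. In every coloring, twins have different colors and are partners. Twins remain twins in $G-N$ and $G+A$, if both are still tokens.
\item A set $Z$ of tokens of $G+A$ is closed in $G+A$ if and only if $Z$ or $Z\cup A$ is closed in $G$. Tokens $u,v$ are twins in $G+A$ if and only if they are twins in $G$ or $A+u+v$ has rank at most $2$ in $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
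(a) Join each of the sets, and each remaining token, to a new vertex of its own. By K\"onig's Theorem, a bipartite multigraph of maximum degree $m$ has a proper $m$-edge-coloring. For the second statement, apply this to $G-N$.

(b) The sets of points missed by matchings that cover all lines are the bases of the dual of a transversal matroid. Since a factor exists, the points that carry tokens span this dual. Replacing each point by its tokens, as parallel elements, gives $M(G)$. If $A'$ is the set of points carrying $A$, then the deficiency form of Hall's Theorem shows that $\rk(A)$ is the minimum of $|A'\cup N_G(J)|-|J|$ over all sets $J$ of lines. This is the stated formula.

(c) This follows from (b), since $|A|\leq|\partial W|=m\kappa(W)$, and $\partial W=A$ means that no edge leaves $W$.

(d) Twins $u,v$ lie in $\partial W$ for a tight set $W$ with $\kappa(W)=1$. Then $\partial W$ is rainbow, so the path from $u$ in the colors of $u$ and $v$ cannot leave $W$, and ends at $v$. The set $W$ is still tight in $G-N$ and $G+A$.

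(e) Distinguish whether or not the relevant union of components, or tight set, contains the new line.
\end{proof}

By (c), a token has at most $m-1$ twins, and $m$ tokens are mutual twins if and only if they form a block.

\begin{definition}
A \emph{problem of order $m$} consists of two $m$-graphs $G_1,G_2$ with the same set $X$ of $m^2$ tokens, and a set $T\subseteq X$ of $m$ \emph{special} tokens. The tokens of $Y:=X\setminus T$ are \emph{ordinary}. A coloring is \emph{good} if $T$ is rainbow, and we then name each color after its special token. A \emph{solution} is a pair of good colorings of $G_1$ and $G_2$ such that each class of the first shares exactly one token with each class of the second. An \emph{obstruction} is a set of $m$ tokens, exactly $m-1$ of them special, that is closed in both $G_1$ and $G_2$.
\end{definition}

We picture a solution as an $m\times m$ array of tokens with $T$ on the diagonal, in which $G_1$ provides the columns and $G_2$ the rows. An obstruction would occupy one cell in each row and column, so a problem with an obstruction is unsolvable. We write $M_i=M(G_i)$.

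\begin{lemma}\label{two}
A problem of order $2$ is solvable unless it has an obstruction.
\end{lemma}
\begin{proof}
Each $G_i$ has two blocks of two tokens. If $T$ is a block of one $G_i$, we can color the two ordinary tokens of that graph either way. Otherwise each $G_i$ has a unique good coloring of its tokens, and these form a solution when the blocks of $G_1$ and $G_2$ differ.
\end{proof}

A \emph{cross} with \emph{label} $a\in T$ is a pair of factors $N_1$ of $G_1$ and $N_2$ of $G_2$ whose bases are $C+a$ and $R+a$, where $C$ and $R$ are disjoint subsets of $Y$. Its \emph{reduced problem} has order $m-1$, special tokens $T-a$, and graphs
\[
G_1'=(G_1-N_1)+R,\qquad G_2'=(G_2-N_2)+C .
\]
A solution of the reduced problem, together with $N_1$ and $N_2$, is a solution of the original one. So every reduced problem of an unsolvable problem is unsolvable.

\begin{lemma}\label{cross}
If $m\geq 3$ and there is no obstruction, then every $a\in T$ is the label of a cross.
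\end{lemma}
\begin{proof}
We need disjoint bases of the matroids $(M_i/a)|Y$. For $B\subseteq Y$, Lemma \ref{basic}(c) shows that $(Y\setminus B)+a$ has rank at least $m-\lceil|B|/m\rceil$ in $M_i$. So both matroids have rank $m-1$, and deleting $B$ lowers each rank by at most $\lceil|B|/m\rceil$. If $|B|\neq1$, then $2\lceil|B|/m\rceil\leq|B|$. If $B=\{b\}$, the rank drops only if $T-a+b$ is closed in $G_i$, and this does not happen for both $i$. Now apply Theorem \ref{mat}(i).
\end{proof}

\section{Corners of Order Three}

\begin{theorem}\label{three}
An unsolvable problem of order $3$ has one of the following types, for a suitable naming $T=\{a_1,a_2,a_3\}$.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item There is an obstruction.
\item A triple of ordinary tokens is closed in both graphs. In each graph the other six tokens form a block, no two ordinary tokens of which are twins.
\item $Y$ splits into pairs $P_1,P_2,P_3$ such that the sets $P_i+a_i$ are the blocks of $G_1$, and the sets $P_{i+1}+a_i$ are the blocks of $G_2$ (indices modulo $3$).
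\item $Y=\{l,l',k,k',u_2,u_3\}$. One block of $G_1$ is $\{a_1,l,l'\}$, and the other consists of three pairs of twins $\{k,k'\}$, $\{a_2,u_2\}$, $\{a_3,u_3\}$. The same holds for $G_2$, with $\{l,l'\}$ and $\{k,k'\}$ interchanged.
\end{enumerate}
If two special tokens are twins in one of the graphs, then the type is \textup{(A)}.
\end{theorem}

Note that each type is symmetric in $G_1$ and $G_2$, and that the blocks of $G_1$ determine the type.

\begin{proof}
If two special tokens are twins, then they are partners in the reduced problem of any cross labeled by the third. By Lemma \ref{two} there is no such cross, and Lemma \ref{cross} gives an obstruction. So we assume that no two special tokens are twins. In particular, no closed triple contains two special tokens.

Given a naming $T=\{a,a',a''\}$, let $\Lambda_i=(M_i/a)|Y$. This matroid has rank $2$, and its loops are the twins of $a$. It has no coloop $b$, for $\{a',a'',b\}$ would be closed by Lemma \ref{basic}(c). A parallel class of non-loops of $\Lambda_i$ is \emph{wide} if its members are not all twins in $G_i$.

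Let $N$ be a factor of $G_1$ with base $C+a$, where $C$ is a base of $\Lambda_1$. We say that $N$ is a factor \emph{for} $C$, and that it is \emph{active} if some base of $\Lambda_2$ is disjoint from $C$. The three paths of $G_1-N$ pair up its six tokens. If $N$ is active, then $a'$ and $a''$ are not partners, by Lemma \ref{two}. Let $w$ and $x$ be their respective partners, and put $\supp N=\{w,x\}$. Define $\sigma_N:Y\setminus C\to\{-1,0,1\}$ by $\sigma_N(w)=-1$, $\sigma_N(x)=1$, and $\sigma_N=0$ elsewhere. We use the same notation for $G_2$, and all that follows holds with the two graphs interchanged.

Let $N_1$ and $N_2$ be factors for disjoint bases $C$ and $R$, and let $Y\setminus(C\cup R)=\{p,q\}$. In $(G_1-N_1)+R$, the partner of $a'$ is $a''$ if $R=\supp{N_1}$. Otherwise it is the one of $p,q$ on which $\sigma_{N_1}$ is smaller. So Lemma \ref{two} gives:
\begin{equation}\label{rule}
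\sigma_{N_1}(p)-\sigma_{N_1}(q)\text{ and }\sigma_{N_2}(p)-\sigma_{N_2}(q)\text{ are non-zero and have the same sign.}
\end{equation}
We record four facts. In the first two, $N$ is an active factor of $G_1$ for $C$.

\step{\textup{(F1)} The pair $\supp N$ contains a loop of $\Lambda_2$ or lies in a wide class of $\Lambda_2$.}
By \eqref{rule}, $\supp N=\{w,x\}$ is not a base of $\Lambda_2$. Suppose that $w,x$ are non-loops and are twins in $G_2$. Then $Y\setminus C=\{w,x,y,z\}$, where $\{w,y\}$ is a base of $\Lambda_2$. Take a good coloring of $G_2$ in which $a,w,y$ have the same color and $C$ is rainbow. By \eqref{rule}, $x$ has color $a'$. After interchanging the twins, $a,x,y$ have the same color and $w$ has color $a'$. But \eqref{rule} now says that $w$ is the partner of $a'$ in the reduced problem, a contradiction.

\step{\textup{(F2)} If $y\in Y\setminus(C\cup\supp N)$, then $\supp N+y$ has rank $2$ in $\Lambda_1$.}
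These three tokens lie on different paths of $G_1-N$, so they form a base of $G_1$.

\step{\textup{(F3)} The number of loops plus the number of wide classes of $\Lambda_i$ is at most $2$.}
Let $W_0$ be the largest tight set with $\kappa(W_0)=1$ and $a\in\partial W_0$. The ordinary tokens in $\partial W_0$ are the loops. For a wide class $P$, choose a tight set $W_P\supseteq W_0$ with $\kappa(W_P)=2$ and $P\subseteq\partial W_P$. Some edge of $\partial W_0$ enters $W_P\setminus W_0$. Otherwise this set would be tight with $\kappa=1$, and the tokens of $P$ would be twins. For distinct wide classes we have $\kappa(W_P\cup W_{P'})\geq3$, so $W_P\cap W_{P'}=W_0$. The claim follows because $|\partial W_0-a|=2$.

\step{\textup{(F4)} No ordinary token has the same color in all good colorings of $G_i$. If a triple $A\subseteq Y$ is rainbow in all of them, then $A$ or $Y\setminus A$ is closed in $G_i$.}
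Let $y\in Y$. Since $\{a',a'',y\}$ is not closed, some base contains $a$ and avoids this triple. It extends to a good coloring in which $y$ does not have color $a$. For the second statement, $A$ has rank $1$ in $G_i+T$, and we apply Lemma \ref{basic}(c) and (e).

\step{Case 1: some closed triple contains a special token.}
Say $\{a,k,k'\}$ is closed in $G_2$, and let $F=Y\setminus\{k,k'\}$. As $\Lambda_2$ has no coloop, $F$ splits into pairs $F_1,F_2$ such that every pair $R$ meeting both is a base of $\Lambda_2$. The tokens $k,k'$ are twins, so an active factor $N_2$ for such an $R$ has $\supp{N_2}=F\setminus R$. By (F1), $F\setminus R$ is not a base of $\Lambda_1$. Thus no pair meeting both $F_1$ and $F_2$ is a base of $\Lambda_1$.

Suppose that $u\in F_1$ and $u'\in F_2$ are non-loops of $\Lambda_1$. Then $F$ has rank $1$ in $\Lambda_1$, and we may assume that $\{k,u\}$ and $\{k,u'\}$ are bases. Take a tight set $W$ of $G_1$ with $\kappa(W)=2$ and $F+a\subseteq\partial W$. The set $\partial W$ has just one other member. Factors $N,N'$ for the two bases contain no edge leaving $W$, so we may choose them to agree outside $W$. Only one path of $G_1-N$ can join $\{k',a',a''\}$ to $F$, so two of these three tokens are joined by a path outside $W$. Hence $\sigma_N(k')=\sigma_{N'}(k')\neq0$. Let $N_2$ be a factor for $F\setminus\{u,u'\}$. Applying \eqref{rule} to $N$ and to $N'$ gives $\sigma_{N_2}(u)=\sigma_{N_2}(u')$, although $\supp{N_2}=\{u,u'\}$.

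So one of $F_1,F_2$, say $\{l,l'\}$, consists of loops of $\Lambda_1$, and $\{a,l,l'\}$ is closed in $G_1$. Call the other pair $\{u,u'\}$. By (F3) there are no wide classes. By (F1), $\{k,k'\}$ is not a base of $\Lambda_1$, so $k,k'$ are twins in $G_1$. Likewise $l,l'$ are twins in $G_2$. As there are no coloops, there are factors $N_1$ for $\{k,u\}$ and $N_2$ for $\{l,u'\}$. For any such factors, $\supp{N_1}=\{k',u'\}$ and $\supp{N_2}=\{l',u\}$, and \eqref{rule} gives $\sigma_{N_1}(u')=-\sigma_{N_2}(u)$. So the partner of $u'$ in $G_1-N_1$ does not depend on $N_1$. Say it is $a'$.

Then $u'$ is a twin of $a'$ in $G_1$. If not, some coloring gives $a'$ and $u'$ the same color. By interchanging $k,k'$ and permuting the colors on $\{a,l,l'\}$, we can make it a good coloring in which $a,k,u$ have the same color. This is impossible, since partners have different colors. Likewise $u$ is a twin of $a''$ in $G_2$. Interchanging the roles of $u$ and $u'$, we see that $u$ is a twin of one of $a',a''$ in $G_1$, and $u'$ is a twin of the other in $G_2$. If $u$ is a twin of $a'$ in $G_1$, the type is (C). Otherwise it is (D).

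\step{Case 2: there is a closed triple, and every closed triple is ordinary.}
Say $Z$ is closed in $G_2$, and let $A=Y\setminus Z$. We identify the colors with $\mathbb Z_3$. Every good coloring of $G_2$ is a bijection on $A$, and by (F4) no token has the same image under all these bijections. Hence two of them differ at every token, and we may write $A=\{u_0,u_1,u_2\}$ so that they are $u_i\mapsto i$ and $u_i\mapsto i+1$. If a good coloring $c$ of $G_1$ differs everywhere from one of them, then the tokens of $A$ occupy off-diagonal cells in distinct rows. As $Z$ can be assigned to the rows in any order, we get a solution. Therefore, for every good coloring $c$ of $G_1$,
\begin{equation}\label{diff}
\text{the differences }c(u_i)-i\text{ include both }0\text{ and }1.
\end{equation}
In particular, $A$ is not closed in $G_1$.

Suppose that $Z$ is not closed in $G_1$. By (F4), in some good coloring of $G_1$ a color $j$ is \emph{doubled}, meaning that two tokens of $A$ have color $j$. By \eqref{diff}, these can only be $u_j$ and $u_{j+2}$. So $u_{j+1}$ is a loop of $M_1/a_j$, that is, a twin of the special token $a_j$ of color $j$. Let $h$ be the color of $u_{j+1}$, and let $g$ be the third color. In the colors $j,h$, one of $u_j,u_{j+2}$ has its partner in $Z$, and interchanging them doubles $h$. In the colors $j,g$, such an interchange makes $A$ rainbow, while $u_{j+1}$ keeps color $h$.

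Whenever $A$ is rainbow, the three differences sum to $0$, so by \eqref{diff} some $u_{i+1}$ has color $i$. Then $u_{i+1}$ is not a twin of $a_i$, so color $i$ is never doubled, and $i=g$. Together with \eqref{diff}, this determines the colors of $A$. So $u_{j+1}$ has color $h$ whenever $A$ is rainbow. Whenever $j$ is doubled, the color of $u_{j+1}$ can be doubled, so it is $h$. Whenever $h$ is doubled, it is the color of $u_{j+1}\in A-u_{h+1}$. This contradicts (F4).

So $Z$ is closed in both graphs. By \eqref{diff}, the good colorings of $G_1$ are all odd permutations on $A$, so no two tokens of $A$ are twins in $G_1$. The same follows for $G_2$, and the type is (B).

\step{Case 3: there is no closed triple.}
Each graph has a single block, and we derive a contradiction. First we choose $a$. If a $4$-set $F$ has rank at most $1$ in $(M_i/a)|Y$, then by Lemma \ref{basic}(b) a single edge of $G_i$ separates $F+a$ from the other tokens. If the same held for $F'$ and $a'$, then deleting two edges would separate the four non-empty sets $F\cap F'$, $\{a\}$, $\{a'\}$, $\{a''\}$ from one another, which is impossible. So each graph rules out at most one special token, and we choose $a$ so that \emph{in both $\Lambda_i$, every set of rank at most $1$ has at most three elements}. Then every factor for a base of $\Lambda_i$ is active. Each $\Lambda_i$ has at most one loop. By (F2), we also have:
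\begin{equation}\label{flat}
\begin{gathered}
\text{if a triple }A\text{ has rank }1\text{ in }\Lambda_1\text{ and }\supp N\subseteq A,\\
\text{then the third token of }A\text{ lies in }N.
\end{gathered}
\end{equation}
In that situation, $A$ is rainbow in every good coloring that has $N$ as a class.

\step{Case 3.1: $\Lambda_1$ and $\Lambda_2$ have a common loop $p$.}
Parallel classes have size at most $2$, and each $\Lambda_i$ has at most one wide class. Suppose that $p\notin\supp N$, where $N$ is a factor of $G_1$ for $C$. Then $\supp N=\{w,x\}$ is the wide class of $\Lambda_2$. Let $\sigma_N(w)=-1$, and let $y$ be the partner of $p$. Extend $N$ to a coloring whose other bases are $\{a',x,y\}$ and $\{a'',w,p\}$. In the colors $a,a''$ the partner of $p$ is $a$, so the partner of $w$ is some $v\in C$. Interchanging $w$ and $v$ gives a factor $N^*$ for $C-v+w$. By (F1), $p\in\supp{N^*}$, and $\sigma_{N^*}(p)=-1$ because $p$ has color $a''$. Let $N_2$ be a factor for $\{x,y\}$. Applying \eqref{rule} to $N$ and $N^*$ gives $\sigma_{N_2}(w)<\sigma_{N_2}(p)<\sigma_{N_2}(v)$. So $\{w,v\}$ is the wide class of $\Lambda_1$. Symmetrically, this class contains $x$, a contradiction.

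Hence $p\in\supp N$ for all $N$, in both graphs. By \eqref{rule}, $\sigma_N(p)$ depends only on the base, and takes the same value on disjoint bases of $\Lambda_1$ and $\Lambda_2$. By (F4), it takes different values on some bases $\{u,v\}$ and $\{u,v'\}$ of $\Lambda_1$. Let $s,t$ be the two remaining non-loops. Then $\{s,t\}$ is not a base of $\Lambda_2$, so it is a parallel class. Thus $\{s,v'\}$ and $\{s,v\}$ are bases of $\Lambda_2$ with different values, and $\{u,t\}$ is not a base of $\Lambda_1$. Neither is $\{u,s\}$. So $u,s,t$ are parallel in $\Lambda_1$, a contradiction.

\step{Case 3.2: there is a loop, but no common loop.}
Say $l$ is a loop of $\Lambda_2$. By (F1) and (F3), $\Lambda_2$ has a unique wide class $P$, which is a pair, and $\supp N=P$ for all factors $N$ of $G_1$ for bases containing $l$. So no such base meets $P$, and $A=P+l$ has rank $1$ in both matroids. The triple $Q=Y\setminus A$ contains a base $Q-q$ of $\Lambda_2$. Let $N_2$ be a factor for it. By \eqref{flat}, $\supp{N_2}=\{q,x\}$ with $x\in A$, and by (F1), $x$ is a loop of $\Lambda_1$. Write $P=\{w,x\}$. By symmetry, the unique wide class of $\Lambda_1$ is $\{l,w\}$.

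Let $y,y'\in Q$ be distinct. Factors of $G_1$ for $\{l,y\}$ have $\supp N=\{w,x\}$, and factors of $G_2$ for $\{w,y'\}$ have $x\in\supp N$. By \eqref{rule}, all these factors, for all $y,y'$, have a common value $\alpha=\sigma_N(x)$. Similarly, factors of $G_2$ for $\{x,y\}$ and factors of $G_1$ for $\{w,y'\}$ have a common value $\beta=\sigma_N(l)\neq0$. Applying \eqref{rule} to $C=\{l,y\}$ and $R=\{x,y'\}$ gives $\alpha=\beta$. But applying it to $N_2$, with $C=\{l,q\}$ and then with $C=\{w,q\}$, gives $\sigma_{N_2}(x)=\alpha$ and $\sigma_{N_2}(x)=-\beta$.

\step{Case 3.3: there are no loops.}
For every factor $N$ of $G_1$ for a base of $\Lambda_1$, the pair $\supp N$ lies in a wide class of $\Lambda_2$. Suppose there is only one such class $P$. Every base of $\Lambda_1$ avoids two tokens of $P$, so $P$ is a triple of rank $1$ in $\Lambda_1$, and \eqref{flat} contradicts (F4). So there are two wide classes $P,P'$. If both were pairs, no base of $\Lambda_1$ would meet both, and $P\cup P'$ would have rank $1$ in $\Lambda_1$. So we may assume that $|P|=3$. Let $Q=Y\setminus P$.

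Suppose that $Q$ has rank $1$ in $\Lambda_1$. If $\supp N\subseteq P$, then $N$ contains the third token of $P$. If $\supp N\subseteq Q$, then $N$ contains the third token of $Q$, by \eqref{flat}. Either way $P$ is rainbow in every good coloring of $G_1$, contrary to (F4).

So there is a factor $N$ for a base $C=Q-y$ of $\Lambda_1$, and $\supp N\subseteq P$. Write $P=\{w,z,x\}$, with $\sigma_N$-values $-1,0,1$. In $G_2$, let $D=W_P\setminus W_0$ as in the proof of (F3). Since there are two wide classes, exactly one edge $g$ joins $W_0$ to $D$. Apart from $g$ and $P$, just one edge or token $h$ leaves $D$, and it does so at a point. Factors $N_w,N_x$ for $\{w,y\}$ and $\{x,y\}$ avoid $g$ and $h$, so we may choose them to agree outside $D$. In $(G_2-N_u)+C$, where $u\in\{w,x\}$, the paths from $a'$ and $a''$ end in $P$. One of them enters $D$ by $g$ and the other by $h$, in a way that does not depend on $u$. By the symmetry between $(a',w)$ and $(a'',x)$, we may assume that the path from $a'$ uses $g$.

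Extend $N_w$ to a good coloring in which $C$ is rainbow. The path from $a'$ traverses $g$ from a point to a line, and the path from $a''$ arrives by $h$ at a point. So $g$ and $h$ both have color $a''$. By \eqref{rule}, $x$ has color $a'$. Now interchange the colors $a$ and $a'$ within $D$. Then $a,x,y$ have the same color and $w$ has color $a'$, contrary to \eqref{rule}.
\end{proof}

\section{Ryser's Theorem with a Prescribed Diagonal}
We prove the following, and deduce Theorem \ref{main} from it at the end of this section.

\begin{theorem}\label{abstract}
A problem of order $m\notin\{3,4\}$ is solvable if and only if it has no obstruction.
\end{theorem}

In the lemmas below, the problem is unsolvable and has order $m\geq4$. Given a cross $(N_1,N_2)$ with label $a$, we keep the notation $C,R,G_1',G_2'$, and we put
\[
H=G_1-N_1,\qquad \Lambda=(M_2/a)|(Y\setminus C).
\]
Every base $R'$ of $\Lambda$ gives a cross with the same $N_1$, whose reduced graphs we denote by $G_1''=H+R'$ and $G_2''$. Exchanges always refer to $\Lambda$. The loops of $\Lambda$ are the ordinary twins of $a$ in $G_2$, so there are at most $m-1$ of them. A set of rank $1$ in $\Lambda$ has at most $2m-1$ tokens, by Lemma \ref{basic}(c).

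When $m=4$, the \emph{type} of a cross is the type of its reduced problem, and we write $T-a=\{a_1,a_2,a_3\}$. Take a good coloring of $G_2'$ and one of its classes, and add $N_2$ to obtain a coloring of $G_2$. Of the two ordinary tokens of $G_2'$ in that class, at least one, say $y$, has its partner $x$ in $R$, rather than at $a$. Interchanging $y$ and $x$ gives an exchange $(y,x)$, which we call a \emph{switch} in that class. It comes with a good coloring of $G_2''$ in which $x$ takes the place of $y$, and the other two classes are unchanged.

\begin{lemma}\label{noC}
If $m=4$, then no cross has type \textup{(C)}.
\end{lemma}
\begin{proof}
Suppose that one does. If $R$ is closed in $H$, then any exchange $(y,x)$ only replaces $y$ by $x$ in the blocks of $G_1'$, and gives a cross of type (C) with $R'$ not closed. So we may assume that $R$ is not closed in $H$. By cyclic symmetry, the new line of $G_1'$ lies in the component of $P_2+a_2$. Then $P_1+a_1$ and $P_3+a_3$ are closed in $H$.

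Write $P_i=\{p_i,p_i'\}$, where a good coloring of $G_2'$ gives $p_1,p_3$ the color $a_1$. Then $p_1'$ has color $a_2$ and is the partner of $a_3$, the token $p_3'$ has color $a_3$, and the two tokens of $P_2$ are partners. Make a switch $(p_i,x)$ in the class of $a_1$, and let $\{i,j\}=\{1,3\}$. In $G_1''$, the triple $P_j+a_j$ is closed and $a_i,p_i'$ are twins. So the new type is not (B).

If it is (A), then $\{a_i,a_2,p_i'\}$ is closed in $G_2''$, but this triple is not rainbow. If it is (D), then $a_i,p_i'$ are twins in $G_2''$, and $a_j$ lies in a closed triple of $G_2''$ with no other special token. For $i=3$ these twins have the same color, and for $i=1$ the triple contains $p_1'$ and hence $a_1$. So the new type is (C). Two of its three pairs are $P_j$ and $P_2$, the latter because its tokens are partners in $G_2''$. Hence $P_2+a_2$ is closed in $G_1''$. The new line of $G_1''$ lies in the component of $a_i$, so $P_2+a_2$ is closed in $H$. Then $R$ is closed in $H$, a contradiction.
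\end{proof}

In a cross of type (D), we call the pairs $\{k,k'\}$, $\{a_2,u_2\}$, $\{a_3,u_3\}$ the \emph{leaves}.

\begin{lemma}\label{center}
Let $m=4$. In a cross of type \textup{(D)}, each leaf forms a block of $H$ with one token of $R$.
\end{lemma}
\begin{proof}
In the larger block of $G_2'$, any two tokens that are not twins lie in a common base. It follows that $G_2'$ has good colorings with bases
\begin{align}
&\{a_1,u_2,u_3\},\quad\{a_2,l,k\},\quad\{a_3,l',k'\};\label{col1}\\
&\{a_1,l,u_2\},\quad\{a_2,u_3,k\},\quad\{a_3,l',k'\}.\label{col2}
\end{align}
In \eqref{col1}, the tokens $a_2$ and $a_3$ are partners.

\step{Step 1: $\{a_1,l,l'\}$ is closed in $H$.}
If not, then the leaves form a block of $H$, and $R\cup\{a_1,l,l'\}$ is closed. Make a switch in the first class of \eqref{col1}, say $(u_2,x)$. Since $G_1''$ has a closed triple, $R-x+t$ is closed in $H$ for some $t\in\{a_1,l,l'\}$. The only closed triple of $G_1''$ is then $\{a_1,l,l'\}-t+x$, so the new type is not (A). By Lemma \ref{basic}(e), $t$ and $a_2$ are twins in $G_1''$. Hence $t\neq a_1$, the new type is (D), and $t,a_2$ are twins in $G_2''$. But $t$ has color $a_2$ or $a_3$, and in these colors the partner of $a_2$ is $a_3$.

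\medskip
Consequently, if we exchange an ordinary token of a leaf, then $\{a_1,l,l'\}$ is closed in $G_1''$, and by Lemma \ref{noC} the new type is (A) or (D). In both cases \emph{every token has a twin in $G_1''$}. For a token $y$ of a leaf, let $y^*$ be the other token of that leaf.

\step{Step 2: no closed triple of $H$ contains two tokens of $R$.}
If $R$ is closed, then exchanging an ordinary token of a leaf gives a cross of type (D) in which a closed triple contains exactly two tokens of $R'$. So suppose that $R-x_0+t$ is closed, where $x_0\in R$ and $t$ lies in a leaf. By Lemma \ref{basic}(e), $\{x_0,t^*\}$ and the other two leaves are pairs of twins in $H$, and together they form a block. By symmetry, $t\in\{k,a_2,u_2\}$. Make a switch $(y,x)$ in the first class of \eqref{col1} if $t=k$, and in the second class of \eqref{col2} otherwise. Note that $y$ is not in the leaf of $t$.

If $x\neq x_0$, then $R'$ has rank $3$ in $H$, so $y^*$ has no twin in $G_1''$. Hence $x=x_0$, and the new cross has type (D), with $\{x_0,t^*\}$ as a leaf. If $t=k$ or $t=a_2$, this leaf is ordinary, so it forms a closed triple with $a_1$ in $G_2''$. But one of its tokens has color $a_1$. If $t=u_2$, then $x_0$ and $a_2$ are twins in $G_2''$, but they have the same color.

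\step{Step 3: let $(y,x)$ be an exchange with $y$ in a leaf $D$. Then $R\cup D$ has rank $2$ in $H$, or $x$ forms a closed triple of $H$ with some leaf.}
Suppose that $R\cup D$ has rank at least $3$, so that $y,y^*$ are twins in $H$. Let $s$ be a twin of $y^*$ in $G_1''$. If they are twins in $H$, then $D+s$ is closed in $H$. It is not closed in $G_1'$, so $s=x$, as required. Otherwise $R'+y^*+s$ has rank $2$ in $H$. So $s\neq x$, and $s$ lies in another leaf $D'$. If the tokens of $D'$ are twins in $H$, then $(R'+y^*)\cup D'$ has six tokens and rank $2$, so it is closed. Then $x$ forms a closed triple with the third leaf. If they are not twins in $H$, then $R\cup D'$ has rank $2$. Now $R-x+s$ lies in two distinct flats of rank $2$, so it is a closed triple, contrary to Step 2.

\medskip
The set $\{k,u_2,u_3\}$ is a base of $G_2'$, so it has rank at least $2$ in $\Lambda$. Hence there are exchanges $(y,x)$ and $(y',x')$, with $y,y'$ in different leaves and $x\neq x'$. If each of $x,x'$ forms a closed triple with a leaf, then the third token of $R$ does so with the third leaf, and we are done.

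So suppose that $R\cup D$ has rank $2$, where $D$ is the leaf of $y$. No other leaf lies in the closure of $R$, since four tokens cannot be mutual twins in $G_1'$. By Step 3, $x'$ forms a closed triple with a leaf, and this leaf must be $D$. The other two leaves and $R-x'$ are then three pairs of twins in $H$, and form a block. So $R-x+y$ gives a cross of type (D), and $y,x'$ lie in a closed triple of $H$. This contradicts Step 2.
\end{proof}

\begin{lemma}\label{noD}
If $m=5$, then no reduced problem has a cross of type \textup{(D)}.
\end{lemma}
\begin{proof}
Let $(N_1,N_2)$ be a cross, and let $(\hat N_1,\hat N_2)$ be a cross of type (D) in its reduced problem. Regard the edge of $\hat N_i$ at the new line as a token. Then $(\hat N_1,\hat N_2)$ is a cross of the original problem, and $(N_1,N_2)$ is a cross of its reduced problem. Both orders of reduction lead to the same problem of order $3$, whose first graph $G$ has two new lines $v$ and $\hat v$. By Lemma \ref{center}, deleting either one from $G$ puts the three leaves in three different components, each adjacent to the deleted line. But $\hat v$ lies in at most one component of $G-v$, so two leaves are joined through $v$ in $G-\hat v$.
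\end{proof}

It remains to follow the obstructions of reduced problems back to the original problem. A cross with label $a$ is \emph{firm} if its reduced problem has an obstruction $Z$ that is closed in both $G_1-N_1$ and $G_2-N_2$, and the ordinary token $b$ of $Z$ is a twin of $a$ in both $G_1$ and $G_2$.

\begin{lemma}\label{firm}
Suppose that a cross with label $a$ is firm, and that every special token of its set $Z$ is the label of a firm cross. Then $Z+a$ is an obstruction.
\end{lemma}
\begin{proof}
Let $a'\in Z\cap T$. Some ordinary token $b'$ is a twin of $a'$ in both graphs. As $C\cap R=\emptyset$, it is a token of $G_1-N_1$ or of $G_2-N_2$, where it lies in the block $Z$ of $a'$. So $b'=b$. Thus the $m$ tokens of $Z+a$ are mutual twins in both graphs.
\end{proof}

\begin{lemma}\label{large}
If $m\geq5$ and every reduced problem has an obstruction, then every cross is firm.
\end{lemma}
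\begin{proof}
Let $Z$ be an obstruction of the reduced problem, with ordinary token $b$. Suppose that $Z$ is not closed in $H$. Then $Z\cup R$ consists of one or two blocks of $H$, each meeting $R$. The reduced problem has $(m-1)(m-2)-1>2m-1$ ordinary tokens other than $b$, so they have rank at least $2$ in $\Lambda$. Hence there are two exchanges with $y\notin Z$ and with different tokens $x$. For one of them, $R-x$ still meets every block in $Z\cup R$. Then $Z+x$ lies in a single block of $G_1''$. But the new obstruction is a block of size $m-1$, and it shares a special token with $Z$.

So, for every base of $\Lambda$, the obstruction is a block of $H$. These blocks meet $Z$, so they equal $Z$. Thus no base of $\Lambda$ contains $b$, and $b$ is a twin of $a$ in $G_2$. Now interchange the roles of $G_1$ and $G_2$.
\end{proof}

\begin{lemma}\label{dich}
Let $m=4$, and suppose that no cross has type \textup{(D)}. For every cross, one of the following holds.
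\begin{enumerate}[label=\textup{(\roman*)}]
\item $H$ has a closed triple with two special tokens, and its third token is a twin of $a$ in $G_2$.
\item The label $a$ has three ordinary twins in $G_2$, they lie in one block of $H$, and some base of $\Lambda$ gives a cross of type \textup{(B)}.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E=Y\setminus C$, and let ranks and bases refer to $\Lambda$. Every base $R$ gives a cross of type (A) or (B). This has three consequences.

(1) \emph{$H+R$ has a closed triple, and $T-a$ is not closed. If a closed triple has exactly one special token, then $H+R$ has three blocks, with $2$, $1$ and $0$ special tokens.}

(2) \emph{$E\setminus R$ has rank at least $2$. So does $E\setminus(R+t)$, unless the type is \textup{(A)} and $t$ lies in the obstruction.} Indeed, $G_2'$ has a base of three ordinary tokens other than $t$, one from the common closed triple and two from the other six tokens. These three are independent in $M_2$.

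(3) \emph{If $K$ is an ordinary closed triple of $H$, then $E\setminus K$ has rank at least $2$.} Otherwise each non-loop $x\in E\setminus K$ lies in a base $R=K-t+x$. By (2), the type is (A), and $t$ lies in the obstruction $Z$. Then $Z\cup R$ is closed in $H$, and so is $Z-t+x$. But there are at least three choices for $x$, and at most one closed triple of $H$ has two special tokens.

Suppose first that $\{a_1,a_2,b\}$ is closed in $H$, and that a base $R$ contains $b$. The obstruction is $\{a_1,a_2,t\}$ for some $t\neq b$, so $K=R-b+t$ is closed in $H$. By (3), there is a base $\{b,y,x\}$ with $y\notin K$ and $x\in K$. The same argument puts $x$ and $y$ in one block of $H$, which is absurd. So $b$ is a loop, and (i) holds.

Now suppose that every closed triple of $H$ has at most one special token. It suffices to find a cross of type (B), and a block with at least three ordinary tokens, all of them loops. By (1), $H$ has at least two blocks. We go through their possible sizes.

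\emph{Sizes $9,3$.} By (1), no base meets the triple, the triple is ordinary, and the type is (B).

\emph{Sizes $6,6$.} No base meets both blocks. So the ordinary tokens of the block avoiding $R$ are loops. There are then exactly three of them, and the type is (B).

\emph{Sizes $3,3,3,3$.} One block $K$ is ordinary. A base meeting $K$ misses another block, so by (1) it meets only two blocks. It then misses two blocks with one special token each, contrary to (1). So $K$ consists of loops. The other blocks contain three ordinary pairs, with no loops. Any two of these pairs have rank at least $2$, for otherwise every base would contain the third pair, contrary to (2). By Rado's Theorem, some base meets all three pairs, and it gives type (B).

\emph{Sizes $6,3,3$.} Call the blocks $J,K,K'$. No base meets all three. If $K$ and $K'$ both contain special tokens, then by (1) every base meets both, so $J$ contains five loops, which is impossible. If only $K$ contains a special token, then by (1) no base meets $K'$. So $K'$ consists of loops, and a base meeting $K$ gives type (B).

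Finally, let $K$ and $K'$ be ordinary, and let $A=J\cap Y$. By (1), $A$ is not a base, so the special tokens always lie in one block of $H+R$, and the type is (B). Suppose that each of $A,K,K'$ contains a non-loop. By Rado's Theorem and (3), $K\cup K'$ has rank $1$. So some base consists of two tokens of $A$ and one of $K$. The other two tokens of $K$ are then ordinary twins in the larger block of $H+R$, contrary to (B). Hence one of $A,K,K'$ consists of loops.
\end{proof}

\begin{lemma}\label{four}
If $m=4$ and no cross has type \textup{(D)}, then there is an obstruction.
\end{lemma}
\begin{proof}
Suppose not. Then every special token is the label of a cross. Apply Lemma \ref{dich} and its mirror image, in which $G_1$ and $G_2$ are interchanged. If (ii) occurs in either form for the label $a$, then some cross with label $a$ has type (B). For that cross (i) fails in both forms, so $a$ has three ordinary twins in each graph. We then call $a$ \emph{heavy}. If $a$ is not heavy, then (i) holds in both forms, and every cross with label $a$ is firm.

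Given a firm cross, a special token of $Z$ has at most two ordinary twins in $G_1$, namely $b$ and one token of $C$. So it is not heavy, and Lemma \ref{firm} gives an obstruction.

Hence all four special tokens are heavy. The blocks of $G_1$ and $G_2$ are sets $P_a+a$ and $P_a'+a$, respectively, for $a\in T$. In a cross with label $a$, the only block of $H$ with three ordinary tokens is $P_a$, so (ii) gives $P_a'=P_a$. Take an idempotent latin square of order $4$ with symbol set $T$. Put $a$ in the diagonal cell with symbol $a$, and $P_a$ in the other cells with that symbol. This is a solution, a contradiction.
\end{proof}

\noindent\textit{Proof of Theorem \ref{abstract}.}
The case $m=1$ is trivial, and $m=2$ is Lemma \ref{two}. Consider an unsolvable problem of order $m\geq5$. Every reduced problem has an obstruction, by Lemmas \ref{noD} and \ref{four} if $m=5$, and by induction if $m>5$. By Lemma \ref{large}, every cross is firm. If there were no obstruction, then by Lemma \ref{cross} every special token would be the label of a firm cross, and Lemma \ref{firm} would give an obstruction.
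\qed

\medskip
\noindent\textit{Proof of Theorem \ref{main}.}
Necessity was shown in the introduction, so assume that the conditions hold. Regard the symbols as the points of $\Gamma_1$ and $\Gamma_2$. In both graphs, attach the same $\nu_\ell$ tokens to the symbol $\ell$, and declare $d_\ell$ of them special. This is possible by \eqref{count}. Since $(r-e_\ell)+\nu_\ell=m$ and $\sum_\ell\nu_\ell=m^2$, we obtain a problem of order $m$. An obstruction would consist of all the tokens at a blocking set of symbols. So Theorem \ref{abstract} gives a solution.

Number the colors $1,\dots,m$ by their special tokens. If the edge of $\Gamma_1$ between row $i$ and symbol $\ell$ has color $j$, put $\ell$ in cell $(i,r+j)$. If the edge of $\Gamma_2$ between column $j$ and symbol $\ell$ has color $i$, put $\ell$ in cell $(r+i,j)$. If a token at $\ell$ has color $j$ in $\Gamma_1$ and color $i$ in $\Gamma_2$, put $\ell$ in cell $(r+i,r+j)$. Each row and column of $L$ receives exactly its missing symbols. Each new row and column contains every symbol once, because a factor meets every point once. The special tokens fill the diagonal of the corner.
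\qed

\begin{remark}
Let us compare Theorem \ref{main} with earlier results, for $m\notin\{3,4\}$. If $K$ is blocking, then some $\ell\notin K$ has $d_\ell=1$, so we recover Theorem \ref{abhr}. Next let $n>2r$, so that $\Sigma=[n]$. If no row misses a symbol of a blocking set $K$, then $K$ is a single symbol with $e_\ell=r$ and $d_\ell=m-1$. Otherwise $K$ contains all $m$ symbols missing from some row. Then $\nu_\ell=1$ on $K$, so $n=2r+1$ and $L$ is a latin square on $[n]\setminus K$. This recovers the numerical criterion of \cite{Ro2}.
\end{remark}

\begin{remark}\label{sharp}
Theorem \ref{main} fails for $m\in\{3,4\}$ and every $n\geq2m^2$. We first give unsolvable problems with no obstruction. For $m=3$, take the blocks of type (C). The pair $P_i$ avoids the diagonal, column $i$ and row $i-1$, so it occupies the cells $(i,i+1)$ and $(i+1,i+2)$. Thus $P_1$ and $P_2$ collide.

For $m=4$, let $G_1$ have blocks $P_i+a_i$, and let $G_2$ have blocks $P_1+a_1$, $P_2+a_2$, $P_4+a_3$, $P_3+a_4$. Each of $P_1,P_2$ occupies one of the cells $(3,4)$ and $(4,3)$. By symmetry, we may assume that $P_1$ occupies $(2,3),(3,4),(4,2)$ and $P_2$ occupies $(1,4),(4,3),(3,1)$. Then $(1,3)$ belongs to $P_4$, so $(1,2)$ and $(3,2)$ both belong to $P_3$, which is impossible. These two configurations correspond to the non-completable squares of orders $4$ and $5$ in \cite{CH}.

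To realize them, treat the $m^2$ tokens as distinct symbols. By Lemma \ref{basic}(a), they can be placed in an $m\times m$ array so that each column meets each block of $G_1$ once, and each row meets each block of $G_2$ once. For each block $P$ of $G_1$, add $m-1$ rows above the array, filled with $P$ so that each of the $m$ columns contains all of $P$. Add columns to the left in the same way for the blocks of $G_2$. This is a partial latin square of order $m^2$, and by Evans' Theorem \cite{Ev} it embeds in a latin square of every order $n\geq2m^2$. Deleting the $m$ rows and columns of the array leaves a rectangle $L$ whose graphs $\Gamma_1,\Gamma_2$ have the required blocks.
\end{remark}

\section{Corollaries}
Taking $d_\ell=1$ for $\ell>r$ in Theorem \ref{main} gives the idempotent form of Ryser's Theorem.

\begin{corollary}\label{idem}
Let $n-r\notin\{3,4\}$. An idempotent $r\times r$ latin rectangle on $[n]$ can be completed to an idempotent latin square of order $n$ if and only if
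\[
e_\ell\geq 2r-n\quad\forall\ell\leq r,\qquad e_\ell\geq2r-n+1\quad\forall\ell>r,
\]
and no separated set $K$ with $\nu(K)=n-r$ contains all but exactly one of the symbols $r+1,\dots,n$.
\end{corollary}

Our next application concerns the setting of \cite{Ba}. A \emph{$\brho$-latin square} is an $n\times n$ array on $k\geq n$ symbols, with no repeated symbol in a row or column, in which each symbol $\ell$ occurs $\rho_\ell$ times. Completions, corners and diagonal tails are defined as before.

\begin{corollary}
Let $m=n-r\notin\{3,4\}$. An $r\times r$ array $L$ can be completed to a $\brho$-latin square with diagonal tail $\bd$ if and only if it can be completed to a $\brho$-latin square in whose corner
\begin{enumerate}[label=\textup{(\roman*)}]
\item each symbol $\ell$ occurs at least $d_\ell$ times, and
\item no set $K$ of symbols with $d(K)=m-1$ fills exactly one cell of each row and column.
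\end{enumerate}
\end{corollary}
\begin{proof}
A completion with diagonal tail $\bd$ satisfies (i) and (ii). Conversely, take a completion satisfying (i) and (ii). Let the points of $G_1$ be the symbols, with one token for each cell of the corner, and declare $d_\ell$ of the tokens at $\ell$ special. Join each of the first $r$ rows to the symbols in its last $m$ cells. Add $k-n$ further lines, the $t$th of which is joined, for each of the last $m$ columns, to the $t$th symbol missing from that column. Each of these columns gives a factor, so $G_1$ is an $m$-graph. Define $G_2$ in the same way from the transpose. An obstruction would be rainbow in the given colorings of both graphs, contrary to (ii). A solution rearranges the entries outside $L$ as in the proof of Theorem \ref{main}, and preserves the number of occurrences of each symbol.
\end{proof}

Finally, Theorem \ref{abstract} contains the following conjecture of Casselgren and H\"aggkvist \cite{CH}, which was first proved by Kuhl and Schroeder \cite{KS}.

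\begin{corollary}
Let $n\geq6$. A partial latin square of order $n$ can be completed if its entries consist of a full row, a full column, and $n$ copies of the symbol in their common cell.
\end{corollary}
\begin{proof}
We may assume that the first row and column are full, and that the symbol $n$ fills the diagonal. Let $G_1$ and $G_2$ have no lines, and let their points be the symbols $1,\dots,n-1$, each with $n-2$ ordinary tokens. For $2\leq j\leq n$, attach a special token $a_j$ to the symbol in cell $(1,j)$ in $G_1$, and to the symbol in cell $(j,1)$ in $G_2$. This is a problem of order $n-1\geq5$. Each block has just one special token, so there is no obstruction. The ordinary tokens of a solution fill the empty cells.
\end{proof}

\end{document}
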